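\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Fq}{\FF_q}
\newcommand{\Fqbar}{\overline{\FF}_q}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mfP}{\mathfrak{P}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hg}{Hg}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}
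\setlist[enumerate]{label=(\roman*),leftmargin=30pt,itemsep=2pt}

\title{Sharp bounds for exceptional Tate classes on simple abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how small the angle rank of a geometrically simple abelian variety over a finite field can be before the variety is forced to carry exceptional Tate classes. In every characteristic, the largest dimension of an ordinary such variety with angle rank at most $\delta$ and no exceptional classes is asymptotic to $\frac12\delta\log_2\delta$. For an arbitrary Newton polygon and commutative geometric endomorphism algebra, the dimension is $O(\delta\log^2\delta)$.

We also determine how many exceptional classes there can be. In dimension $g$ and codimension $r\geq2$, the optimal exponent of $g$ in a bound for the number of independent Tate classes is $\log_2\binom{2r}{r}$ in the ordinary case, and $2r-1$ when all Newton polygons are allowed. The smaller exponent is also the optimal one for Hodge classes on arbitrary simple complex abelian varieties.
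\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix distinct primes $p$ and $\ell$, a power $q$ of $p$, and an abelian variety $A/\Fq$ of dimension $g>0$. We denote by
\[
T^r(A)\subseteq H^{2r}_{\textnormal{\'et}}(A_{\Fqbar},\QQ_\ell(r))
\]
the space of \emph{Tate classes}, that is, the classes fixed by an open subgroup of $\Gal(\Fqbar/\Fq)$. By Tate's theorem \cite{Tate66}, the space $T^1(A)$ is spanned by classes of divisors on $A_{\Fqbar}$. A Tate class is \emph{exceptional} if it is not a linear combination of products of divisor classes.

For many years the main way to prove the Tate conjecture for $A$ was to show that there are no exceptional classes \cite{Tankeev,LZ,DKZB,AFV}. In 2026 the conjecture was established for fourfolds by Broe \cite{Broe} and for fivefolds by Li \cite{Li}. In all dimensions it now follows from OpenAI's proof of the Hodge conjecture for CM abelian varieties \cite{OpenAI} and a theorem of Milne \cite{Milne99}; see \cite{Milne26}. Exceptional classes therefore measure the algebraic cycles which cannot be built from divisors. In this article we ask when they must exist, and how numerous they can be. Our proofs do not use these recent results, and we construct no new cycles.

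We mostly work under the following assumption, which holds for every ordinary geometrically simple abelian variety:
\begin{equation}\tag{$\star$}\label{star}
\End(A_{\Fqbar})\otimes\QQ\text{ is a field.}
\end{equation}

\subsection{Angle ranks and exceptional classes}
The \emph{angle rank} $\delta_A\leq g$ is the rank of the multiplicative group generated by the numbers $\pi/\sqrt q$, for $\pi$ a Frobenius eigenvalue of $A$. Under \eqref{star}, a theorem of Zarhin \cite{Zarhin} says that some \emph{power} of $A$ has exceptional classes precisely when $\delta_A<g$.

The situation for $A$ itself is subtler. In prime dimension there are no exceptional classes \cite{Tankeev}, although the angle rank can be $g-1$. Arango-Pi\~neros, Frengley and Vemulapalli gave a Galois-theoretic criterion for their existence and used it to settle the dimensions $g\leq6$ \cite[Theorems~4.4 and~1.4]{AFV}. Along the way they found a sixfold of angle rank $3$ with no exceptional classes \cite[Corollary~1.5]{AFV}. For complex CM abelian varieties, Lenstra showed that a drop in rank forces exceptional Hodge classes when the CM field is abelian, and White showed that it need not do so in general; see \cite{White}.

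The angle rank can be as small as $1+\log_2g$ (compare \cite{Ribet}). Our main result locates, for ordinary varieties, the point in this range at which exceptional classes become unavoidable.

\begin{theorem}\label{thm:ordinary}
Let $g_p(\delta)$ be the largest dimension of an ordinary geometrically simple abelian variety, over a finite field of characteristic $p$, which has angle rank at most $\delta$ and no exceptional classes. For every prime $p$ we have
\[
g_p(\delta)\sim\tfrac12\,\delta\log_2\delta\qquad\text{as }\delta\to\infty .
\]
\end{theorem}

In particular, the Tate classes can be generated by divisors even though $\delta_A/g$ is arbitrarily small. Our second result shows that no choice of Newton polygon does much better.

\begin{theorem}\label{thm:uniform}
There is an absolute constant $c_0>0$ with the following property. Let $A/\Fq$ be an abelian variety of dimension $g\geq2$ which satisfies \eqref{star} and has no exceptional classes. Then:
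\begin{enumerate}
\item\label{i:denominator} $\delta_A+1\geq 2g/\log_2(6N^2g)$, where $N$ is a common denominator of the slopes of $A$, and
\item\label{i:uniform} $\delta_A\geq c_0\,g/(\log g)^2$.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{thm:ordinary} also gives its analogue in characteristic zero.

\begin{coro}\label{coro:CM}
The largest dimension of a simple complex CM abelian variety whose Hodge group has dimension at most $\delta$, and whose Hodge ring is generated by divisor classes, is asymptotic to $\frac12\delta\log_2\delta$.
\end{coro}

\begin{remark}
Some comments on these results are in order.
\begin{enumerate}[label=(\arabic*)]
\item The constant in Theorem~\ref{thm:ordinary} is that of the coin weighing problem of Erd\H{o}s--R\'enyi \cite{ER}, solved by Lindstr\"om \cite{Lin65} and Cantor--Mills \cite{CM}. Theorem~\ref{thm:uniform}\ref{i:denominator} is the standard counting bound for that problem. The difficulty lies in attaining it: a simple abelian variety requires a weighing scheme whose symmetry group is transitive on the coins and is a Galois group over $\QQ$.
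\item Part \ref{i:uniform} of Theorem~\ref{thm:uniform} does not follow from part \ref{i:denominator}, since the common denominator of a Newton polygon can exceed $e^{\sqrt g}$. Its proof uses the classification of finite simple groups, through \cite{Maroti}. None of our other results do.
\item In our examples the characteristic is prescribed, but we do not control $q$.
\end{enumerate}
\end{remark}

For general Newton polygons a factor of $\log g$ remains between our bounds.

\begin{question}
Does Theorem~\ref{thm:uniform}\ref{i:uniform} hold with $\log g$ in place of $(\log g)^2$?
\end{question}

\subsection{The number of exceptional classes}
Under \eqref{star}, products of divisor classes span a subspace of $T^r(A)$ of dimension $\binom gr$. The full space can be far larger. Put
\[
\theta_r=\log_2\binom{2r}{r},
\]
so that $r<\theta_r<2r-1$ for $r\geq2$. For instance $\theta_2=2.58\ldots$.

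\begin{theorem}\label{thm:count}
Fix $r\geq2$ and a prime $p$.
\begin{enumerate}
\item\label{i:count-ord} If $A/\Fq$ is ordinary and geometrically simple, then $\dim T^r(A)\leq(2g)^{\theta_r}/(2r)!$. This is an asymptotic equality along a sequence of such varieties in characteristic $p$ with $g\to\infty$.
\item\label{i:count-gen} If $A/\Fq$ satisfies \eqref{star}, then $\dim T^r(A)\leq(2g)^{2r-1}$. For every $\varepsilon>0$ there are such varieties in characteristic $p$, of arbitrarily large dimension, with $\dim T^r(A)\geq g^{2r-1-\varepsilon}$.
\end{enumerate}
\end{theorem}

The upper bound in \ref{i:count-ord} is a direct application of an inequality for subsets of a cube. That inequality is due to Kane--Tao \cite{KT} for $r=2$, to de Dios Pont--Greenfeld--Ivanisvili--Madrid \cite{DGIM} for small $r$, and to Kova\v{c} \cite{Kovac} in general. Combining it with an inequality for characters of unitary groups, we show that the behaviour in \ref{i:count-gen} never occurs over $\CC$, whatever the endomorphism algebra.

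\begin{theorem}\label{thm:hodge}
For each $r\geq2$ there is a constant $C_r$ such that, on every simple complex abelian variety of dimension $g$, the space of Hodge classes of codimension $r$ has dimension at most $C_r\,g^{\theta_r}$. The exponent $\theta_r$ is best possible.
\end{theorem}

\subsection{Outline of the paper}
In Section~\ref{sec:config} we recall how Tate classes are read off from the Galois action on the Frobenius eigenvalues, and we realize the Galois actions that we need. Section~\ref{sec:lower} contains the proof of Theorem~\ref{thm:uniform}. Its key step, Lemma~\ref{lem:average}, trades the denominators of the slopes for the subdegrees of the Galois group.

In Section~\ref{sec:construction} we construct the examples for Theorem~\ref{thm:ordinary} and Corollary~\ref{coro:CM}. We first build a symmetric weighing scheme with large integer entries out of the numbers $2-\zeta$, for $\zeta$ a root of unity. We then convert its entries into signs by M\"obius inversion. Theorems~\ref{thm:count} and~\ref{thm:hodge} are proved in Sections~\ref{sec:count} and~\ref{sec:hodge}.

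\subsection{Notation and conventions}
For a finite set $X$ we write $\QQ^X$ for the space of functions $X\to\QQ$, with its standard inner product, and $\one_S$ for the indicator function of $S\subseteq X$. If a group $G$ acts on $X$, then $G_x$ is the stabilizer of $x$, and the \emph{translates} of $f\in\QQ^X$ are the functions $x\mapsto f(\sigma x)$ with $\sigma\in G$. The \emph{subdegrees} of a transitive action are the sizes of the orbits of $G_x$ on $X$. Valuations above $p$ are normalized by $v(q)=1$. Constants implied by $\ll$ are absolute.

\section{The Galois set of an abelian variety}\label{sec:config}

\subsection{Configurations}
The following is a variant of the weighted permutation representations of \cite[Section~2]{AFV}. We do not require the action to be faithful.

\begin{defn}
A \emph{configuration} $(G,X,f)$ consists of a finite group $G$ with a central involution $c$, a transitive $G$-set $X$ with $|X|\geq2$, and a function $f\colon X\to\QQ\cap[-1,1]$. We require that $f(cx)=-f(x)$ for all $x$, and that the translates of $f$ separate the points of $X$.

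We write $V\subseteq\QQ^X$ for the span of the translates of $f$, and put $w=(1+f)/2$. A subset $S\subseteq X$ is \emph{balanced} if $\one_S$ is orthogonal to $V$.
\end{defn}

The element $c$ has no fixed point, since otherwise it would act trivially and $f$ would vanish. The separation condition says that the balanced sets with two elements are exactly the pairs $\{x,cx\}$.

Suppose that $A$ satisfies \eqref{star}. By Honda--Tate theory \cite{Tate66,Tate71}, every power of the Frobenius endomorphism generates the same CM field, of degree $2g$. Let $X$ be the set of the $2g$ Frobenius eigenvalues; no ratio of two distinct ones is a root of unity. Let $G$ be the Galois group of $\QQ(X)$ and let $c$ be complex conjugation. Choose a valuation $v$ of $\QQ(X)$ above $p$, with decomposition group $D$, and set $f(x)=2v(x)-1$. Thus $w(x)=v(x)$ is the slope of $x$. The next lemma is well known; compare \cite[Lemma~2.7 and Theorem~4.4]{AFV}.

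\begin{lemma}\label{lem:dictionary}
The triple $(G,X,f)$ is a configuration. Moreover:
\begin{enumerate}
\item $\delta_A=\dim V$;
\item $\dim T^r(A)$ is the number of balanced subsets of size $2r$;
\item $A$ has no exceptional classes if and only if every balanced subset of even size is stable under $c$; and
\item\label{i:integral} $w$ is $D$-invariant, and its sum over each $D$-orbit is an integer.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u\in\ZZ^X$, the number $\prod_x(x^2/q)^{u(x)}$ has absolute value $1$ at every place not above $p$. By Kronecker's theorem it is a root of unity if and only if it is a unit at all places above $p$, that is, if and only if $u$ is orthogonal to $V$. This gives (i) and the separation property.

Frobenius acts on $H^1$ with the distinct eigenvalues $x\in X$. After extending scalars, $H^{2r}=\bigwedge^{2r}H^1$ therefore has an eigenbasis indexed by the $2r$-element subsets of $X$, and the Tate classes are spanned by the vectors indexed by balanced subsets. This is (ii). By Tate's theorem, the products of divisor classes span the subspace indexed by unions of pairs $\{x,cx\}$, which gives (iii).

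In (iv) the invariance is clear. By \cite{Tate71} the orbit sums, taken modulo $\ZZ$, are the local invariants of the endomorphism algebra at the places above $p$. They vanish by \eqref{star}.
\end{proof}

\begin{remark}\label{rem:CM}
A configuration with $f(X)=\{\pm1\}$, in which $G$ is the Galois group of a CM field and $c$ is complex conjugation, defines a primitive CM type and hence a simple complex CM abelian variety of dimension $|X|/2$. Up to isogeny, every simple CM abelian variety arises in this way. Its Hodge group has dimension $\dim V$, and parts (ii) and (iii) of Lemma~\ref{lem:dictionary} hold for its Hodge classes \cite{Pohlmann,Ribet}.
\end{remark}

\subsection{Realizing a configuration}
The following is a case of \cite[Theorem~7.1]{AFV}. We include the short proof.

\begin{lemma}\label{lem:realize}
Let $(G,X,f)$ be a configuration, and let $M$ be a Galois CM field with group $G$ and complex conjugation $c$. Suppose that $p$ is unramified in $M$ and that the decomposition group $D$ of a prime $\mfP\mid p$ satisfies Lemma~\ref{lem:dictionary}\ref{i:integral}. Then there is an abelian variety satisfying \eqref{star}, over a finite field of characteristic $p$, whose Frobenius eigenvalues form the $G$-set $X$ with slope function $w$.
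\end{lemma}

\begin{proof}
Fix $x_0\in X$, let $K$ be the fixed field of $G_{x_0}$, and let $N$ be a common denominator of the values of $w$. The ideal
\[
I=\prod_{\sigma\in G/D}(\sigma\mfP)^{Nw(\sigma^{-1}x_0)}
\]
is $G_{x_0}$-stable and supported at unramified primes, so it comes from $K$. It satisfies $I\bar I=(p^N)$. Write $I^h=(\alpha)$ with $h\geq1$ and $\alpha\in K$, and put $q=p^{2Nh}$ and $\pi=p^{Nh}\alpha/\bar\alpha$. Then $(\pi)=I^{2h}$, so $\pi$ is a $q$-Weil number, and its normalized valuations at $\mfP$ are $v(\sigma\pi)=w(\sigma x_0)$.

Since the translates of $w$ separate points, every power of $\pi$ generates $K$. The field $K$ has no real place, and the local invariants above $p$ vanish by hypothesis. The simple abelian variety attached to $\pi$ therefore has endomorphism algebra $K$ over every finite extension of $\Fq$.
\end{proof}

\begin{lemma}\label{lem:fields}
Let $G=G'\rtimes H$ with $G'$ and $H$ finite abelian, and let $c\in G'$ be an involution fixed by $H$. For every prime $p$ there is a Galois CM field with group $G$ and complex conjugation $c$ in which $p$ splits completely.
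\end{lemma}

\begin{proof}
We use the Grunwald--Wang theorem \cite[Chapter~X]{AT} in the following form. Finitely many local characters of a number field, with values in a finite abelian group and trivial at the places above $2$, come from a global character. Prescribing Frobenius elements at auxiliary primes, we first obtain a totally real field $F$ with group $H$ in which $p$ splits completely.

For each $\nu\in G'$ choose a prime $p_\nu\nmid2p$ which splits completely in $F$, the $p_\nu$ being distinct. Let $\chi\colon\Gal(\overline\QQ/F)\to G'$ be a homomorphism with the following local behaviour:
\begin{itemize}
\item it is trivial at all places above $2p$;
\item it sends complex conjugation to $c$ at one real place, and is trivial at the others;
\item it is unramified with Frobenius $\nu$ at one place above $p_\nu$, and is trivial at the others.
\end{itemize}
Let $\Gal(\overline\QQ/\QQ)$ act on $G'$ through $H$. A cocycle representing the corestriction of $\chi$ defines a homomorphism $\rho\colon\Gal(\overline\QQ/\QQ)\to G$ lifting the surjection onto $H$.

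At a place of $\QQ$ which splits completely in $F$, the corestriction is the sum of the local components of $\chi$ above that place, each transformed by an element of $H$. Hence $\rho$ is trivial at $p$ and sends complex conjugation to $c$, and its image contains an $H$-conjugate of every $\nu\in G'$. The intersection of the image with $G'$ is $H$-stable, so $\rho$ is surjective.
\end{proof}

Together with Remark~\ref{rem:CM}, these two lemmas give the following.

\begin{coro}\label{coro:realize}
Let $(G,X,f)$ be a configuration with $f(X)=\{\pm1\}$ and with $(G,c)$ as in Lemma~\ref{lem:fields}. Then it is realized by an ordinary geometrically simple abelian variety in every characteristic $p$, and by a simple complex CM abelian variety.
\end{coro}

\section{Lower bounds for the angle rank}\label{sec:lower}

In this section we prove Theorem~\ref{thm:uniform}. Throughout, $(G,X,f)$ is a configuration with $|X|=2g$ and $\dim V=\delta$.

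\subsection{The counting argument}

\begin{lemma}\label{lem:entropy}
Suppose that $V$ is spanned by integer-valued functions bounded in absolute value by $R$, and that every balanced set of even size is stable under $c$. Then
\[
2g\leq(\delta+1)\log_2(6R^2g).
\]
\end{lemma}

\begin{proof}
Choose a basis $\varphi_1,\dots,\varphi_\delta$ of $V$ consisting of such functions, and put $\varphi_0=1$. Let $x_1,\dots,x_g$ represent the orbits of $c$. For $I\subseteq\{1,\dots,g\}$ set $Z_j(I)=\sum_{i\in I}\varphi_j(x_i)$.

The map $(Z_0,\dots,Z_\delta)$ is injective. Indeed, if it took the same value at $I\neq I'$, then
\[
\{x_i:i\in I\setminus I'\}\cup\{cx_i:i\in I'\setminus I\}
\]
would be a balanced set of even size which is not stable under $c$.

Now choose $I$ uniformly at random. By injectivity, the entropies of the $Z_j$ add up to at least $g$ bits. Each $Z_j$ is integer-valued with variance at most $R^2g/4$. Adding an independent uniform variable on $[0,1]$ and comparing with a Gaussian, we see that its entropy is at most
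\[
\tfrac12\log_2\Bigl(2\pi e\bigl(\tfrac14R^2g+\tfrac1{12}\bigr)\Bigr)\leq\tfrac12\log_2(6R^2g).\qedhere
\]
\end{proof}

\subsection{Removing the denominators of the slopes}
Let $L$ be the least common multiple of the subdegrees of $G$ on $X$.

\begin{lemma}\label{lem:average}
If $(G,X,f)$ comes from an abelian variety satisfying \eqref{star}, then $V$ is spanned by integer-valued functions bounded in absolute value by $2gL$.
\end{lemma}

\begin{proof}
For $x\in X$ let $e_x$ be the operator on $\QQ^X$ which averages over $G_x$. We first show that $|Dx|\,L\cdot e_xf$ is integer-valued. Let $O$ be an orbit of $G_x$, and let $\Omega\subseteq X\times X$ be the $G$-orbit containing $\{x\}\times O$. Since $w$ is $D$-invariant,
\[
|Dx|\sum_{y\in O}w(y)=\sum_{y\in X}m(y)w(y),\qquad\text{where }m(y)=\#\{x'\in Dx:(x',y)\in\Omega\}.
\]
The function $m$ is $D$-invariant and integer-valued, so the right hand side is an integer by Lemma~\ref{lem:dictionary}\ref{i:integral}. As $|O|$ divides $L$, the claim follows. Clearly $|Dx|\,L\cdot e_xf$ is bounded by $2gL$.

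It remains to see that the $G$-submodule $V'\subseteq V$ generated by all the $e_xf$ is $V$. Let $f'$ be the orthogonal projection of $f$ to the orthogonal complement of $V'$. This projection commutes with $G$, so $e_xf'=0$ for every $x$. But $f'(x)=(e_xf')(x)$. Hence $f'=0$ and $V'=V$.
\end{proof}

\begin{proposition}\label{prop:subdegrees}
The least common multiple $L$ of the subdegrees of a transitive action of degree $n\geq2$ satisfies $\log L\ll(\log n)^2$.
\end{proposition}

\begin{proof}
Fix a point $y$ and a chain $G=K_0>K_1>\dots>K_t=G_y$ in which each group is maximal in the preceding one. Let $P_i$ be the primitive group induced by $K_{i-1}$ on $K_{i-1}/K_i$, and let $n_i$ be its degree, so that $n=\prod n_i$. Every subdegree has the form
\[
[G_x:G_x\cap G_y]=\prod_{i=1}^t\,[G_x\cap K_{i-1}:G_x\cap K_i].
\]
The image of $G_x\cap K_{i-1}$ in $P_i$ has index at most $n$, and the $i$th factor is the size of one of its orbits. That factor therefore divides the index of a subgroup of $P_i$ of index at most $n^2$. Let $L_i$ be the least common multiple of the indices of all such subgroups. Then $L$ divides $\prod L_i$, so it suffices to prove that
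\begin{equation}\label{eq:Li}
\log L_i\ll\log n\,\log n_i.
\end{equation}

By Mar\'oti's theorem \cite[Theorem~1.1]{Maroti}, one of the following holds: $|P_i|<n_i^{1+\log_2n_i}$; the group $P_i$ is one of four Mathieu groups; or $A_m^l\leq P_i\leq S_m\wr S_l$, acting on $l$-tuples of subsets of fixed size, so that $n_i\geq m^l$. In the first two cases \eqref{eq:Li} holds because $L_i$ divides $|P_i|$.

In the third case put $a=\lfloor2\log_2n\rfloor+1\geq3$. If $m<4a$, then $\log|P_i|\leq lm\log m+l\log l\ll\log n\log n_i$, and we conclude as before. Suppose that $m\geq4a$. By \cite[Theorem~5.2A]{DM}, for $m\geq9$ and $a\leq m/2$ a subgroup of $A_m$ of index less than $\binom ma$ either contains the pointwise stabilizer of a set of $a$ points, or has index $\frac12\binom m{m/2}$. Both $\binom ma$ and $\frac12\binom m{m/2}$ exceed $n^2$. Applying this in each of the $l$ factors, we see that every subgroup of $P_i$ of index at most $n^2$ contains a copy of $A_{m-a}^l$. Thus $L_i$ divides
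\[
\bigl(2\,m!/(m-a)!\bigr)^l\,l!,
\]
whose logarithm is $\ll al\log m+l\log l\ll\log n\log n_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
We apply Lemmas~\ref{lem:dictionary} and~\ref{lem:entropy}. For \ref{i:denominator}, the translates of $Nf$ span $V$, so we may take $R=N$. For \ref{i:uniform}, Lemma~\ref{lem:average} allows $R=2gL$, and then $\log(6R^2g)\ll(\log g)^2$ by Proposition~\ref{prop:subdegrees}. Since $\delta_A\geq1$, the result follows.
\end{proof}

\section{Small angle rank without exceptional classes}\label{sec:construction}

Call a subspace $W\subseteq\QQ^Y$ \emph{detecting} if no nonzero function $Y\to\{-1,0,1\}$ is orthogonal to it. Our goal is a detecting subspace of small dimension which is stable under a transitive group and is generated by few functions with values $\pm1$. The next lemma explains why.

\begin{lemma}\label{lem:wreath}
Let $\Gamma$ be a semidirect product of two finite abelian groups, acting transitively on $Y$. Suppose that $f_1,\dots,f_T\colon Y\to\{\pm1\}$ generate a detecting $\Gamma$-submodule $W\subseteq\QQ^Y$. Then there is a configuration as in Corollary~\ref{coro:realize} with
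\[
|X|=2T|Y|\qquad\text{and}\qquad\dim V=T\dim W,
\]
in which every balanced set is stable under $c$.
\end{lemma}

\begin{proof}
Let $G=(\{\pm1\}\wr\ZZ/T)\times\Gamma$ act on $X=(\{\pm1\}\times\ZZ/T)\times Y$. This group is again a semidirect product of two abelian groups. Let $c$ be the element which changes all $T$ signs, and put $f(\epsilon,\tau,y)=\epsilon f_\tau(y)$.

Subtracting from $f$ its translate by a single sign change isolates one value of $\tau$, and the result can be shifted to any other value of $\tau$. Hence $V$ consists of all functions $(\epsilon,\tau,y)\mapsto\epsilon\varphi_\tau(y)$ with $\varphi_1,\dots,\varphi_T\in W$.

If $S$ is balanced, then for each $\tau$ the function $y\mapsto\one_S(1,\tau,y)-\one_S(-1,\tau,y)$ is orthogonal to $W$. It is therefore zero, so $S$ is stable under $c$. Finally, suppose that all translates of $f$ agree at $x$ and $x'$. Then $x\neq cx'$ because $f(x)\neq0$, and the set $\{x,cx'\}$ is balanced. It is thus stable under $c$, which gives $x=x'$.
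\end{proof}

\subsection{A detecting module with large entries}
Let $n$ be an odd prime and let $H\subseteq\FF_n^\times$ be a subgroup of order $k$. The group $\Gamma_0=\FF_n\rtimes H$ acts transitively on $Y_0=\FF_n\times H$ by $(a,h)\cdot(i,t)=(a+hi,ht)$.

\begin{lemma}\label{lem:cyclotomic}
There is a detecting $\Gamma_0$-submodule $W_0\subseteq\QQ^{Y_0}$ of dimension at most $n+k$, generated by two integer-valued functions $\psi_1,\psi_2$ bounded in absolute value by $n2^ke^{\sqrt n}$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a primitive $n$th root of unity, and define $\xi\colon Y_0\to\ZZ[\zeta]$ by
\[
\xi(i,t)=\zeta^i\prod_{t'\in H\setminus\{t\}}(2-\zeta^{t'}).
\]
This map is equivariant when $(a,h)$ acts on $\QQ(\zeta)$ by the automorphism $\zeta\mapsto\zeta^h$ followed by multiplication by $\zeta^a$. Put $\psi_1=\Tr_{\QQ(\zeta)/\QQ}\circ\,\xi$. Its translates include the functions $\Tr(\zeta^a\xi)$, so they span the space of all functions $\lambda\circ\xi$ with $\lambda\colon\QQ(\zeta)\to\QQ$ linear. Let $\psi_2$ be the indicator function of $\FF_n\times\{1\}$. Its translates span the functions of $t$ alone. The module $W_0$ generated by $\psi_1$ and $\psi_2$ thus has dimension at most $n-1+k$.

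Suppose that $u\colon Y_0\to\{-1,0,1\}$ is orthogonal to $W_0$. Then
\begin{equation}\label{eq:orthogonal}
\sum_{i,t}u(i,t)\,\xi(i,t)=0\qquad\text{and}\qquad\sum_iu(i,t)=0\quad\text{for all }t\in H.
\end{equation}
The ideals $(2-\zeta^t)$ are pairwise coprime. Indeed, a prime containing two of them contains some $\zeta^t-\zeta^{t'}$ and so equals $(1-\zeta)$, whereas $2-\zeta^t\equiv1$ modulo $1-\zeta$. The first equation in \eqref{eq:orthogonal} therefore shows that $2-\zeta^t$ divides $\sum_iu(i,t)\zeta^i$, for each $t$. Under the isomorphism $\ZZ[\zeta]/(2-\zeta^t)\cong\ZZ/(2^n-1)$ sending $\zeta^t$ to $2$, this reads
\[
\sum_{i=0}^{n-1}u(ti,t)\,2^i\equiv0\pmod{2^n-1}.
\]
The sum on the left equals $\pm(2^n-1)$ only if all its digits are $1$ or all are $-1$, and the second equation in \eqref{eq:orthogonal} excludes this. So the sum is $0$. Looking at a lowest nonzero digit shows that all digits vanish. Hence $W_0$ is detecting.

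For the bound, recall that $\bigl|\sum_{t\in H}\zeta^{mt}\bigr|\leq\sqrt n$ when $n\nmid m$, by the evaluation of the absolute value of Gauss sums. When $n\mid m$ the sum is positive. In every complex embedding we therefore have
\[
\log\prod_{t\in H}|2-\zeta^t|=k\log2-\sum_{m\geq1}\frac1{m2^m}\operatorname{Re}\sum_{t\in H}\zeta^{mt}\leq k\log2+\sqrt n.
\]
Since $|2-\zeta^t|\geq1$, it follows that $|\psi_1|\leq n2^ke^{\sqrt n}$.
\end{proof}

\subsection{Replacing integers by signs}
The use of M\"obius functions in coin weighing goes back to Lindstr\"om \cite{Lin71}. We apply it to a lattice of subspaces, which allows us to keep a transitive group of translations.

Let $s'\geq s\geq3$, put $U=\FF_2^s$, and let $B=\Hom(U,\FF_2^{s'})$, a group of order $2^{ss'}$. For each hyperplane $Z\subset U$ consider the functions of $b\in B$ which depend only on $b|_Z$. Let $J\subseteq\QQ^B$ be the sum of these $2^s-1$ spaces. It is stable under translation, contains the constants, and satisfies
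\begin{equation}\label{eq:J}
\dim J\leq2^{s-s'}|B|.
\end{equation}

\begin{lemma}\label{lem:mobius}
For every integer $a$ with $|a|\leq2^{\binom{s-2}2}$ there is a function $F_a\colon B\to\{\pm1\}$ such that
\[
F_a\equiv2a\,\one_{\{0\}}\pmod J.
\]
\end{lemma}

\begin{proof}
Let $e$ be a function on the set of subspaces of $U$, and write $e(Z')=\sum_{Z\subseteq Z'}\hat e(Z)$ by M\"obius inversion. Then
\[
e(\ker b)=\sum_Z\hat e(Z)\,\one_{\{b|_Z=0\}}\equiv\hat e(U)\,\one_{\{0\}}\pmod J,
\]
because every $Z\neq U$ lies in a hyperplane. The M\"obius function of the lattice of subspaces is $\mu(Z,U)=(-1)^i2^{\binom i2}$ for $Z$ of codimension $i$. For $1\leq i\leq s-1$ there are at least $2^i$ such subspaces. Taking $e$ to be the indicator function of a family containing $m_i$ of them, we obtain every value
\[
\hat e(U)=\sum_{i=1}^{s-1}(-1)^i2^{\binom i2}m_i,\qquad0\leq m_i<2^i.
\]
By induction on $t$, the partial sums over $i\leq t$ fill an interval of $2^{\binom{t+1}2}$ consecutive integers. The final interval contains $(-1)^{s-1}2^{\binom{s-1}2}$ and $(-1)^{s}2^{\binom{s-2}2}$, and hence contains $a$. Choose $e$ with $\hat e(U)=a$, and put $F_a(b)=2e(\ker b)-1$.
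\end{proof}

Now let $\Gamma=\Gamma_0\times B=(\FF_n\times B)\rtimes H$ act on $Y=Y_0\times B$.

\begin{proposition}\label{prop:detecting}
Suppose that $2^{\binom{s-2}2}\geq n2^ke^{\sqrt n}$. Then there are $2^s+2$ functions $Y\to\{\pm1\}$ which generate a detecting $\Gamma$-submodule $W$ with
\[
\frac{\dim W}{|Y|}\leq\frac1k+\frac1n+2^{s-s'}.
\]
\end{proposition}

\begin{proof}
Fix $y_0\in Y_0$. Take the constant function $1$ and, for each hyperplane $Z\subset U$, the function which is $-1$ on $\{(y_0,b):b|_Z=0\}$ and $1$ elsewhere. These $2^s$ functions generate $\QQ^{Y_0}\otimes J$. Add the two functions $(y,b)\mapsto F_{\psi_i(y)}(b)$ for $i=1,2$. Modulo $\QQ^{Y_0}\otimes J$ they equal $2\psi_i\otimes\one_{\{0\}}$. The module generated is therefore
\[
W=W_0\otimes\QQ^B+\QQ^{Y_0}\otimes J.
\]
It is detecting because it contains $W_0\otimes\QQ^B$. The bound on its dimension follows from Lemma~\ref{lem:cyclotomic} and \eqref{eq:J}.
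\end{proof}

\subsection{Proof of Theorem~\ref{thm:ordinary} and Corollary~\ref{coro:CM}}
In both statements $f$ takes the values $\pm1$. Lemma~\ref{lem:entropy} with $R=1$ gives $2g/\log_2(6g)\leq\delta+1$, and hence $g\leq(\frac12+o(1))\delta\log_2\delta$.

For the lower bound, fix an integer $j\geq2$ and let $\delta\to\infty$. Let $k$ be the largest integer such that $n=jk+1$ is prime and $k\leq(\log_2\delta)/(2+1/j)$. By the prime number theorem in arithmetic progressions,
\[
k\sim\frac{\log_2\delta}{2+1/j}.
\]
Let $s$ be the least integer allowed in Proposition~\ref{prop:detecting}, and put $s'=s+\lceil2\log_2k\rceil$. Then $s\sim s'\sim\sqrt{2k}$. For large $\delta$ it follows that
\[
(2^s+2)|Y|=(2^s+2)\,nk\,2^{ss'}=2^{(2+o(1))k}\leq\delta.
\]
Thus $T=\lfloor\delta/\dim W\rfloor$ is at least $2^s+2$, and in particular $T\dim W\sim\delta$.

Apply Lemma~\ref{lem:wreath} to the functions of Proposition~\ref{prop:detecting}, repeating one of them so that there are $T$ in total. By Corollary~\ref{coro:realize} and Lemma~\ref{lem:dictionary} we obtain an ordinary geometrically simple abelian variety in characteristic $p$ with no exceptional classes. Its angle rank is $T\dim W\leq\delta$, and its dimension is
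\[
T|Y|\geq\frac{T\dim W}{1/k+1/(jk)+1/k^2}\sim\frac{\delta\log_2\delta}{(1+1/j)(2+1/j)}.
\]
Letting $j\to\infty$ proves Theorem~\ref{thm:ordinary}. By Remark~\ref{rem:CM} the same configurations prove Corollary~\ref{coro:CM}.\qed

\section{Counting Tate classes}\label{sec:count}

For a finite subset $X$ of an abelian group, let $E_r(X)$ be the number of solutions in $X$ of
\[
x_1+\dots+x_r=x_{r+1}+\dots+x_{2r}.
\]
This number is unchanged by injective affine maps.

\begin{theorem}[Kova\v{c} \cite{Kovac}, following \cite{KT,DGIM}]\label{thm:kovac}
For all $m,r\geq1$ and every $X\subseteq\{\pm1\}^m\subset\ZZ^m$ we have $E_r(X)\leq|X|^{\theta_r}$.
\end{theorem}

Given a configuration, the map $x\mapsto(f(\sigma x))_{\sigma\in G}$ identifies $X$ with a subset of $\QQ^G$ stable under negation. Then $E_r(X)$ counts the $2r$-tuples in $X$ with sum zero. By Lemma~\ref{lem:dictionary},
\begin{equation}\label{eq:tuples}
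(2r)!\,\dim T^r(A)=\#\{\text{$2r$-tuples of distinct elements of $X$ with sum zero}\}\leq E_r(X).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:count}\ref{i:count-ord}]
If $A$ is ordinary then $X\subseteq\{\pm1\}^G$, so the bound follows from \eqref{eq:tuples} and Theorem~\ref{thm:kovac}.

For sharpness, let $G=\{\pm1\}\wr\ZZ/n$ act on $X=\{\pm1\}^n$, with $c$ acting by negation, and let $f$ be the first coordinate. Corollary~\ref{coro:realize} applies. There are $\binom{2r}r^n=(2g)^{\theta_r}$ tuples with sum zero. At most $\binom{2r}2\bigl(2\binom{2r-2}r\bigr)^n$ of them have a repeated entry. This is negligible as $n\to\infty$, since $2\binom{2r-2}r<\binom{2r}r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}\ref{i:count-gen}]
A tuple with sum zero is determined by its first $2r-1$ entries, which gives the upper bound.

For the examples we may assume that $\varepsilon<1$. Choose $N$ with $\log r/\log(N+1)<\varepsilon$. Let $t\equiv1\pmod N$ be large, and put $n=(N+1)t$. Let $X\subset\ZZ^n$ be the set of words of length $n$ in which each of the letters $0,\dots,N$ occurs $t$ times. The group $G=S_n\times\langle c\rangle$ acts on $X$, with $c$ replacing each letter $a$ by $N-a$. Setting $w(x)=x_n/N$ defines a configuration.

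Let $D$ be generated by the cycle $(1\,2\cdots n-1)$, so that $w$ is $D$-invariant. Among the first $n-1$ letters of a word, one letter occurs $t-1$ times and the others occur $t$ times. These numbers are coprime, so $D$ acts freely on $X$. Its orbits have size $n-1\equiv0\pmod N$, and so the orbit sums of $w$ are integers.

By weak approximation there is a monic polynomial of degree $n$ over $\QQ$ with real roots which, modulo $p$ and two auxiliary primes, is squarefree with factorization types $(n-1,1)$, $(n)$ and $(2,1,\dots,1)$ respectively. Its splitting field is totally real with group $S_n$. Adjoining an imaginary quadratic field in which $p$ splits, we obtain a field to which Lemma~\ref{lem:realize} applies. This yields an abelian variety $A$ satisfying \eqref{star} with $2g=|X|$.

As $t\to\infty$ we have $|X|=(N+1)^{(1-o(1))n}$. A sum of $r$ words lies in $\{0,\dots,rN\}^n$, so by the Cauchy--Schwarz inequality
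\[
E_r(X)\geq\frac{|X|^{2r}}{(rN+1)^n}\geq|X|^{2r-1-\log r/\log(N+1)-o(1)}.
\]
At most $\binom{2r}2|X|^{2r-2}$ tuples with sum zero have a repeated entry. By \eqref{eq:tuples} we get $\dim T^r(A)\geq g^{2r-1-\varepsilon}$ for large $t$.
\end{proof}

\section{Hodge classes on simple complex abelian varieties}\label{sec:hodge}

In this section we prove Theorem~\ref{thm:hodge}. Fix $r\geq2$ and put $\beta=2r/\theta_r$, so that $1<\beta<2$. We write $\|\cdot\|$ for the $L^{2r}$-norm with respect to the Haar probability measure of a compact group.

If the endomorphism algebra has Schur index $d$, then the weights of the Hodge group on $H^1$ occur with multiplicity $d$, and Theorem~\ref{thm:kovac} alone loses a factor $d^{2r-\theta_r}$. We recover this factor by showing that a large index forces large unitary factors in the Hodge group, and that these have few invariants.

\subsection{An inequality for unitary groups}
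Let $\chi_k$ be the character of $\bigwedge^k\CC^m$ on $\SU(m)$.

\begin{lemma}\label{lem:unitary}
There is an integer $m_0\geq4$, depending only on $r$, such that for all $m>m_0$ and all $a_0,\dots,a_{m-1}\in\CC$ we have
\[
\Bigl\|\sum_{k=0}^{m-1}a_k\chi_k\Bigr\|^\beta\leq|a_0|^\beta+m^{1-\beta}\sum_{k=1}^{m-1}\binom mk|a_k|^\beta.
\]
\end{lemma}

\begin{proof}
The constants $C,C',C''$ below depend only on $r$. Put $F=\sum_{k\geq1}a_k\chi_k$, a function of mean zero. We first show that
\begin{equation}\label{eq:smooth}
\|a_0+F\|^\beta\leq|a_0|^\beta+C\|F\|^\beta.
\end{equation}
If $\|F\|\geq|a_0|$, this follows from the triangle inequality. Otherwise we may rescale so that $a_0=1>\|F\|$. Integrating the inequality $|1+z|^{2r}\leq1+2r\operatorname{Re}z+C'(|z|^2+|z|^{2r})$ gives $\|1+F\|^{2r}\leq1+2C'\|F\|^2$. This implies \eqref{eq:smooth}, since $\beta<2$.

Next, $\|\chi_k\|^{2r}$ is the dimension of the endomorphism algebra of the representation $(\bigwedge^k\CC^m)^{\otimes r}$. By Schur--Weyl duality this algebra is spanned by elements indexed by the double cosets of $S_k^r$ in $S_{kr}$. A double coset is determined by an $r\times r$ matrix with entries in $\{0,\dots,k\}$ (compare \cite{DG}), so $\|\chi_k\|\leq(k+1)^{r/2}$. We also have $\|\chi_{m-k}\|=\|\chi_k\|$, and $\binom mk\geq m2^{k-1}/k$ for $1\leq k\leq m/2$. Therefore
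\[
\sum_{k=1}^{m-1}\|\chi_k\|\binom mk^{-1/\beta}\leq C''m^{-1/\beta}.
\]
Let $R=\sum_{k\geq1}\binom mk|a_k|^\beta$. Then $|a_k|\leq R^{1/\beta}\binom mk^{-1/\beta}$ for $k\geq1$, and so $\|F\|^\beta\leq(C'')^\beta R/m$. Since $\beta<2$, we have $C(C'')^\beta/m\leq m^{1-\beta}$ for all large $m$. The lemma now follows from \eqref{eq:smooth}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hodge}}
Let $A$ be a simple complex abelian variety. Let $E$ be the centre of $\End(A)\otimes\QQ$, and let $d^2$ be the dimension of this division algebra over $E$. As a representation of the Hodge group $\Hg$ we have
\[
H^1(A,\CC)=U^{\oplus d},\qquad U=\bigoplus_{\tau\colon E\to\CC}U_\tau,
\]
where the $U_\tau$ are irreducible and pairwise non-isomorphic. Let $Z\times\prod_iG_i\to\Hg_\CC$ be the isogeny in which $Z$ is the connected centre and the $G_i$ are almost simple and simply connected. We use three standard facts.
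\begin{enumerate}[label=(\alph*)]
\item\label{f:minuscule} Each $G_i$ is of classical type. Each $U_\tau$ is the tensor product of a character of $Z$ and of trivial or minuscule representations of the $G_i$ \cite{Deligne,Serre}. In particular the weights of $U_\tau$ form a single Weyl orbit, and all weights of $U$ have multiplicity one.
\item\label{f:cube} An injective linear map takes the weights of $U$ into a cube $\{\pm1\}^m$. Indeed, the cocharacters of $\Hg_\CC$ which have weights $\pm1$ on $H^1$ are permuted by $\operatorname{Aut}(\CC)$ and include the one defining the Hodge structure, so they generate $\Hg_\CC$. Those in a given maximal torus span a Weyl-stable space. Such a space corresponds to a connected normal subgroup, which contains all these cocharacters and so is the whole group.
\item\label{f:tits} For each $\tau$, the index $d$ divides the least common multiple of the orders of the centres of those $G_i$ which act nontrivially on $U_\tau$. Indeed, by Tits \cite[\S3]{Tits} the Brauer class of the endomorphism algebra of an irreducible representation is the image, under a homomorphism, of its character on the centre of $\prod G_i$. (The character of $Z$ is defined over $\tau(E)$ and does not affect this class.) Over a number field, index and exponent agree.
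\end{enumerate}

Let $I$ be the set of indices $i$ with $G_i=\SL_{m_i}$ and $m_i>m_0$. Let $T_0$ be the maximal compact subgroup of a maximal torus of $Z\times\prod_{i\notin I}G_i$. By \ref{f:minuscule}, the character of $U$ on the compact group $T_0\times\prod_{i\in I}\SU(m_i)$ has the form
\[
\chi=\sum_{\mathbf k}P_{\mathbf k}\prod_{i\in I}\chi_{k_i}.
\]
Here $\mathbf k=(k_i)_{i\in I}$ with $0\leq k_i<m_i$, and $P_{\mathbf k}$ is the sum of a set $Y_{\mathbf k}$ of distinct characters of $T_0$.

Adjoining the highest weight of $\bigotimes_i\bigwedge^{k_i}\CC^{m_i}$ embeds $Y_{\mathbf k}$ affinely in the set of weights of $U$. By \ref{f:cube} and Theorem~\ref{thm:kovac} we get $\|P_{\mathbf k}\|^{2r}=E_r(Y_{\mathbf k})\leq|Y_{\mathbf k}|^{\theta_r}$, that is,
\[
\|P_{\mathbf k}\|^\beta\leq|Y_{\mathbf k}|.
\]

Lemma~\ref{lem:unitary} remains true when the $a_k$ are functions on another compact group and $|a_k|$ is replaced by $\|a_k\|$. To see this, apply it pointwise and then use the triangle inequality in $L^{2r/\beta}$. Using this once for each $i\in I$, we find that
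\[
\|\chi\|^\beta\leq\sum_{\mathbf k}|Y_{\mathbf k}|\prod_{i:\,k_i\neq0}m_i^{1-\beta}\binom{m_i}{k_i}.
\]
The groups $G_i$ with $i\notin I$ have centres of order at most $m_0$. So \ref{f:tits} gives $\prod_{k_i\neq0}m_i\geq d/m_0!$ whenever $Y_{\mathbf k}$ is nonempty. Since $\beta>1$, it follows that $\|\chi\|^\beta\leq(d/m_0!)^{1-\beta}\dim U$. Equivalently,
\[
\|d\chi\|^\beta\leq(m_0!)^{\beta-1}\cdot2g.
\]
The complexified Hodge classes of codimension $r$ embed in the invariants of our compact group on $H^1(A,\CC)^{\otimes2r}$. Their dimension is therefore at most
\[
\|d\chi\|^{2r}\leq\bigl((m_0!)^{\beta-1}\cdot2g\bigr)^{\theta_r},
\]
as required. Finally, by Corollary~\ref{coro:realize} and Remark~\ref{rem:CM}, the configurations in the proof of Theorem~\ref{thm:count}\ref{i:count-ord} give simple CM abelian varieties for which the exponent $\theta_r$ is attained.\qed

\begin{thebibliography}{99}

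\bibitem{AFV} S.~Arango-Pi\~neros, S.~Frengley, and S.~Vemulapalli, \emph{Galois groups of simple abelian varieties over finite fields and exceptional Tate classes}, arXiv preprint, May 2025.

\bibitem{AT} E.~Artin and J.~Tate, \emph{Class field theory}, AMS Chelsea, 2009.

\bibitem{Broe} M.~Broe, \emph{The Tate conjecture for abelian fourfolds over finite fields}, arXiv:2608.28651.

\bibitem{CM} D.~G. Cantor and W.~H. Mills, \emph{Determination of a subset from certain combinatorial properties}, Canad. J. Math. \textbf{18} (1966).

\bibitem{DGIM} J.~de Dios Pont, R.~Greenfeld, P.~Ivanisvili, and J.~Madrid, \emph{Additive energies on discrete cubes}, Discrete Anal. (2023).

\bibitem{Deligne} P.~Deligne, \emph{Vari\'et\'es de Shimura: interpr\'etation modulaire, et techniques de construction de mod\`eles canoniques}, Proc. Sympos. Pure Math. \textbf{33}, Part 2 (1979).

\bibitem{DG} P.~Diaconis and A.~Gamburd, \emph{Random matrices, magic squares and matching polynomials}, Electron. J. Combin. \textbf{11} (2004).

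\bibitem{DM} J.~D. Dixon and B.~Mortimer, \emph{Permutation groups}, Grad. Texts in Math. 163, Springer, 1996.

\bibitem{DKZB} T.~Dupuy, K.~S. Kedlaya, and D.~Zureick-Brown, \emph{Angle ranks of abelian varieties}, Math. Ann. \textbf{389} (2024).

\bibitem{ER} P.~Erd\H{o}s and A.~R\'enyi, \emph{On two problems of information theory}, Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl. \textbf{8} (1963).

\bibitem{KT} D.~Kane and T.~Tao, \emph{A bound on partitioning clusters}, Electron. J. Combin. \textbf{24} (2017).

\bibitem{Kovac} V.~Kova\v{c}, \emph{On binomial sums, additive energies, and lazy random walks}, J. Math. Anal. Appl. \textbf{528} (2023).

\bibitem{LZ} H.~W. Lenstra, Jr. and Yu.~G. Zarhin, \emph{The Tate conjecture for almost ordinary abelian varieties over finite fields}, Advances in number theory, Oxford Univ. Press, 1993.

\bibitem{Li} N.~Li, \emph{The Tate conjecture for abelian fivefolds over finite fields}, arXiv:2609.06265.

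\bibitem{Lin65} B.~Lindstr\"om, \emph{On a combinatorial problem in number theory}, Canad. Math. Bull. \textbf{8} (1965).

\bibitem{Lin71} B.~Lindstr\"om, \emph{On M\"obius functions and a problem in combinatorial number theory}, Canad. Math. Bull. \textbf{14} (1971).

\bibitem{Maroti} A.~Mar\'oti, \emph{On the orders of primitive groups}, J. Algebra \textbf{258} (2002).

\bibitem{Milne99} J.~S. Milne, \emph{Lefschetz motives and the Tate conjecture}, Compositio Math. \textbf{117} (1999).

\bibitem{Milne26} J.~S. Milne, \emph{On the Hodge, Tate, and standard conjectures for abelian varieties}, arXiv:2612.32557.

\bibitem{OpenAI} OpenAI, \emph{The rational Hodge conjecture for CM abelian varieties}, preprint, 2026, \url{https://github.com/openai/math}.

\bibitem{Pohlmann} H.~Pohlmann, \emph{Algebraic cycles on abelian varieties of complex multiplication type}, Ann. of Math. \textbf{88} (1968).

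\bibitem{Ribet} K.~A. Ribet, \emph{Division fields of abelian varieties with complex multiplication}, M\'em. Soc. Math. France \textbf{2} (1980).

\bibitem{Serre} J.-P. Serre, \emph{Groupes alg\'ebriques associ\'es aux modules de Hodge--Tate}, Ast\'erisque \textbf{65} (1979).

\bibitem{Tankeev} S.~G. Tankeev, \emph{On cycles on abelian varieties of prime dimension over finite or number fields}, Math. USSR-Izv. \textbf{22} (1984).

\bibitem{Tate66} J.~Tate, \emph{Endomorphisms of abelian varieties over finite fields}, Invent. Math. \textbf{2} (1966).

\bibitem{Tate71} J.~Tate, \emph{Classes d'isog\'enie des vari\'et\'es ab\'eliennes sur un corps fini (d'apr\`es T.~Honda)}, S\'eminaire Bourbaki 1968/69, Exp.~352.

\bibitem{Tits} J.~Tits, \emph{Repr\'esentations lin\'eaires irr\'eductibles d'un groupe r\'eductif sur un corps quelconque}, J. Reine Angew. Math. \textbf{247} (1971).

\bibitem{White} S.~P. White, \emph{Sporadic cycles on CM abelian varieties}, Compositio Math. \textbf{88} (1993).

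\bibitem{Zarhin} Yu.~G. Zarhin, \emph{The Tate conjecture for non-simple abelian varieties over finite fields}, Algebra and number theory (Essen, 1992), de Gruyter, 1994.

\end{thebibliography}

\end{document}
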